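\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcG}{\mathcal{G}}

\begin{document}
\title{\bf A Nitsche Method for Atomistic-to-Continuum Coupling without Ghost Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an energy based coupling of an atomistic model to Cauchy--Born finite elements that is free of ghost forces at every homogeneous strain. The construction is explicit. It applies in every dimension, to every finite range many-body potential on a Bravais lattice, and to atomistic regions of any shape. We split the ghost force into junctions of four atoms, each satisfying a Kirchhoff condition, and cancel it by a Nitsche term acting on the deviation from a local average. With a quadratic penalty in the continuum region the method is stable at every homogeneous strain at which the crystal is stable. If the penalty is confined to a layer of width $L$, the stability constant drops by at most $CL^{-1/2}$. For stable point defects we prove an error estimate of order $N^{-1/2-1/d}$ with $N$ degrees of freedom, without any stability assumption on the coupled model. We conclude with two worked examples.
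\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
A crystal defect requires an atomistic description near its core, while the surrounding elastic field is well described by continuum mechanics. Atomistic-to-continuum methods, beginning with the quasicontinuum method \cite{TOP96}, therefore keep the atoms in a small region and use finite elements for the Cauchy--Born energy elsewhere. When the two energies are simply added, a homogeneously strained crystal is no longer in equilibrium. The spurious forces at the interface are called ghost forces \cite{Shenoy99}, and a method without them is said to pass the patch test. Two questions have, to our knowledge, remained open; see \cite{LO13,OZ14,OSZ14}. Is there a local coupled energy that passes the patch test for general many-body potentials and general interfaces, in particular in three dimensions? Can such an energy be stable whenever the atomistic model is?

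\paragraph{New Contributions.}
We answer the first question affirmatively for Bravais lattices. We do the same for the second, provided that a penalty term is allowed in the continuum region.

We write the coupling in a form modeled on the Nitsche method for composite surfaces of Hansbo, Jonsson, Larson, and Larsson \cite{HJLL17}. Where several surfaces meet, they use the flux of each surface separately. Since the fluxes sum to zero, an average can be subtracted from the test function, and both the consistency term and the penalty can be built from the deviation from that average. No normal to the interface is needed. We show that the ghost force has the same structure. It is a sum over junctions of four atoms at which both the forces and their first moments balance, so that an affine average can be subtracted. This leads to the following results.
\begin{itemize}
\item An explicit coupled energy that passes the patch test at all strains, for sharp and for blended interfaces (Theorem \ref{thm:patch}). As a byproduct we obtain a closed form solution of the geometric reconstruction equations (Section \ref{sec:grac}).
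\item A consistency estimate in every dimension, which is of first order at a sharp interface and of second order elsewhere (Lemma \ref{lem:cons}).
\item Stability, uniformly in the shape of the atomistic region and in the mesh (Theorem \ref{thm:stab}).
\item Existence of discrete solutions and error estimates for stable point defects (Theorem \ref{thm:error} and Corollary \ref{cor:rate}).
\end{itemize}
The penalty is a fixed quadratic form that only sees kinks at element faces. If it is removed outside a layer of width $L$, so that the far field is the plain Cauchy--Born model, we prove stability only up to a gap $CL^{-1/2}$. We do not treat multilattices or dislocations, and we report no computations.

\paragraph{Earlier Work.}
Ghost forces at flat interfaces were removed by Shimokawa et al.\ \cite{Shim04} for short range interactions and by the geometric reconstruction of E, Lu, and Yang \cite{ELY06}. For pair potentials, general interfaces were treated by Shapeev \cite{Sha11,Sha12} and by Makridakis, Mitsoudis, and Rosakis \cite{MMR14}, who also used interface terms of discontinuous Galerkin type. For many-body potentials the closest work is that of Ortner and Zhang. In \cite{OZ12} they treat nearest neighbor interactions on the triangular lattice. In \cite{OZ14} they treat longer ranges by numerically solving a linear system whose solvability is not proved. Ortner \cite{Ort12} showed that the patch test implies first order consistency in two dimensions.

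Error estimates for these many-body couplings assume stability of the coupled model, see \cite{EOS16,DOW17}; for pair potentials in the plane see \cite{OS13}. Ortner, Shapeev, and Zhang \cite{OSZ14} found a coupling in one dimension that is stable whenever the atomistic model is. They showed that the known couplings lack this property in two dimensions, and introduced stabilization by second differences at the interface. Our penalty follows theirs. Writing the Hessian as the Cauchy--Born Hessian plus strain gradient terms is an idea from \cite{DLO10,OSZ14}. Lemma \ref{lem:sg} achieves this for the nonlinear energy itself.

Blended methods are available in three dimensions, with stability proofs \cite{LOSK16}. However, they either retain ghost forces, have no energy, or remove the ghost forces only at one prescribed configuration \cite{OZ16}.

\paragraph{Outline.}
Section \ref{sec:model} introduces the two models and the patch test. In Section \ref{sec:method} we derive the method, compare it with geometric reconstruction, and specify the stabilization. Section \ref{sec:analysis} contains the consistency, stability, and error estimates, and Section \ref{sec:examples} the examples.

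\section{Model Problem}\label{sec:model}

\subsection{The Lattice}

\paragraph{Notation.}
After a linear change of variables a Bravais lattice is $\IZ^d$. We consider displacements $u:\IZ^d\to\IR^m$ with $d\geq 2$ and $m\geq 1$.
\begin{itemize}
\item For $\rho\in\IZ^d$ we set
\begin{equation}
D_\rho v(\ell)=v(\ell+\rho)-v(\ell),\qquad
\delta_\rho v(\ell)=\tfrac12\big(v(\ell+\rho)-v(\ell-\rho)\big)
\end{equation}
The discrete gradient is $Dv=(D_{e_1}v,\dots,D_{e_d}v)$, and $D^2v$, $D^3v$ are its iterates. The adjoint of $D_\rho$ is $D_{-\rho}$.
\item $\|\cdot\|$ is the $\ell^2(\IZ^d)$ norm, $U_0$ is the space of finitely supported displacements, and $u_F(\ell)=F\ell$ for $F\in\IR^{m\times d}$.
\item $\mcT$ is the Kuhn triangulation, cut out by the hyperplanes $x_i\in\IZ$ and $x_i-x_j\in\IZ$. Its hat functions are denoted by $\lambda_\ell$, and $\int\lambda_\ell=1$. Lattice functions are identified with their piecewise linear interpolants. Each simplex has one edge parallel to each axis, and therefore
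\begin{equation}\label{eq:norms}
\|\nabla v\|_{L^2(\IR^d)}=\|Dv\|
\end{equation}
\item We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the weights $\chi$ and $\beta$, the parameters $K$ and $L$, and the finite element space, all introduced below. The constant may depend on an upper bound $\kappa$ for $\beta$.
\end{itemize}

\subsection{Atomistic Model Problem}

\paragraph{The Energy.}
Let $\mcR=-\mcR$ be a finite subset of $\IZ^d\setminus\{0\}$ and let $D_\mcR u=(D_\rho u)_{\rho\in\mcR}$. The site potential $V:(\IR^m)^\mcR\to\IR$ is smooth, with $V(0)=0$, and has the point symmetry
\begin{equation}\label{eq:sym}
V\big((-g_{-\rho})_{\rho\in\mcR}\big)=V(g)
\end{equation}
This is the standard assumption for a Bravais lattice of identical atoms \cite{LO13,EOS16}. A point defect is described by smooth potentials $V_\ell$ that equal $V$ for all but finitely many $\ell$. The energy is
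\begin{equation}
E(u)=\sum_\ell\Phi_\ell(u)+P(u),\qquad \Phi_\ell(u)=V(D_\mcR u(\ell)),\qquad
P(u)=\sum_\ell (V_\ell-V)(D_\mcR u(\ell))
\end{equation}
All energies in this paper are finite sums for $u\in U_0$. Their variations in directions $v\in U_0$ are finite sums for every $u$, and identities between energies are understood in these two senses.

\paragraph{Model Problem.}
Find $\bar u$ with $\|D\bar u\|<\infty$ such that $E'(\bar u)v=0$ for all $v\in U_0$. We call $\bar u$ a stable equilibrium if there is $\gamma>0$ such that
\begin{equation}\label{eq:stable}
E''(\bar u)(v,v)\geq\gamma\|Dv\|^2\qquad\forall v\in U_0
\end{equation}

\paragraph{Regularity of the Solution.}
For $d=2,3$ it is proved in \cite{EOS16} that a stable equilibrium satisfies, after addition of a constant,
\begin{equation}\label{eq:decay}
|D^s\bar u(\ell)|\lesssim(1+|\ell|)^{1-d-s},\qquad 0\leq s\leq 3
\end{equation}
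We use \eqref{eq:decay} only to compute rates, and then state it as a hypothesis.

\subsection{The Continuum Model and the Patch Test}

The Cauchy--Born energy density and the corresponding site energy are
\begin{equation}
W(F)=V\big((F\rho)_{\rho\in\mcR}\big),\qquad \Phi^c_\ell(u)=\int\lambda_\ell W(\nabla u)\,dx
\end{equation}
Let $\chi:\IZ^d\to[0,1]$ be a weight that equals one at the defect. A sharp interface corresponds to $\chi=1_A$, where $A\subset\IZ^d$ is the atomistic region. Adding the two energies gives
\begin{equation}\label{eq:naive}
E_\chi(u)=\sum_\ell\chi(\ell)\Phi_\ell(u)+\int(1-\chi)W(\nabla u)\,dx+P(u)
\end{equation}
A coupled energy $E_h$ passes the \emph{patch test} if, for $P=0$ and every $F$, each site contributes the energy $W(F)$ at $u_F$ and
\begin{equation}\label{eq:patch}
E_h'(u_F)v=0\qquad\forall v\in U_0
\end{equation}
The energy $E_\chi$ has the first property but in general not the second.

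\section{The Finite Element Method}\label{sec:method}

\subsection{The Finite Element Spaces}

We let $U_h$ be any finite dimensional subspace of $U_0$. The typical choice consists of continuous piecewise linear functions on a mesh whose elements are unions of simplices of $\mcT$. The integral in \eqref{eq:naive} then requires one evaluation of $W$ per element. A graded space of this kind is constructed in Section \ref{sec:interp}.

\subsection{The Method}

\paragraph{Derivation.}
Let $V_\rho(F)\in\IR^m$ be the derivative of $V$ with respect to $g_\rho$ at $g=(F\rho)_{\rho\in\mcR}$, and set $V_\rho=0$ for $\rho\notin\mcR$. The symmetry \eqref{eq:sym} gives $V_{-\rho}=-V_\rho$, and hence
\begin{equation}
\Phi_\ell'(u_F)v=\sum_\rho V_\rho(F)\cdot\delta_\rho v(\ell),\qquad
W'(F)=\sum_\rho V_\rho(F)\otimes\rho
\end{equation}
Next let $\mu_\sigma=\int\lambda_0\nabla\lambda_\sigma\,dx$. Integration by parts and a translation give $\mu_{-\sigma}=-\mu_\sigma$. Since the hat functions reproduce linear functions, $\sum_\sigma\mu_\sigma\otimes\sigma=I$. Thus
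\begin{equation}
(\Phi^c_\ell)'(u_F)v=\sum_\sigma W'(F)\mu_\sigma\cdot\delta_\sigma v(\ell)
\end{equation}
The difference between the two models is therefore carried by the bond forces
\begin{equation}\label{eq:f}
f_\sigma(F)=V_\sigma(F)-W'(F)\mu_\sigma,\qquad\text{which satisfy}\qquad
\sum_\sigma f_\sigma(F)\otimes\sigma=0
\end{equation}
They vanish outside the finite set $\mcS=\mcR\cup\{\sigma:\mu_\sigma\neq0\}$.

For $a,b\in\IZ^d$ we have
\begin{equation}\label{eq:triple}
\delta_{a+b}-\delta_a-\delta_b=-\tfrac12D_{-a-b}D_aD_b
\end{equation}
Indeed, if $X$ and $Y$ are the shifts by $a$ and $b$, both sides equal $\frac12(1-X^{-1}Y^{-1})(X-1)(Y-1)$. For each $\sigma\in\mcS$ we fix a shortest lattice path $\sigma=\tau_1+\dots+\tau_n$ with steps $\tau_s\in\{\pm e_1,\dots,\pm e_d\}$. Let $\mcJ$ be the finite set of pairs $j=(\sigma,s)$ with $2\leq s\leq n$, and put
\begin{equation}
a_j=\tau_1+\dots+\tau_{s-1},\qquad b_j=\tau_s,\qquad c_j=a_j+b_j,\qquad f_j=f_\sigma
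\end{equation}
Summing \eqref{eq:triple} along the path gives
\begin{equation}
\delta_\sigma=\sum_{i=1}^d\sigma_i\delta_{e_i}-\frac12\sum_{j=(\sigma,s)\in\mcJ}D_{-c_j}D_{a_j}D_{b_j}
\end{equation}
When we multiply by $f_\sigma$ and sum over $\sigma$, the first term drops out by \eqref{eq:f}. We obtain
\begin{equation}\label{eq:key}
(\Phi_\ell-\Phi_\ell^c)'(u_F)v=-\frac12\sum_{j\in\mcJ}f_j(F)\cdot D_{-c_j}D_{a_j}D_{b_j}v(\ell)
\end{equation}
Since $\int W'(F):\nabla v\,dx=0$, summation by parts shows that the ghost force of \eqref{eq:naive}, with $P=0$, is
\begin{equation}\label{eq:ghost}
E_\chi'(u_F)v=-\frac12\sum_\ell\sum_{j\in\mcJ}D_{c_j}\chi(\ell)\,f_j(F)\cdot D_{a_j}D_{b_j}v(\ell)
\end{equation}

We call $(\ell,j)$ a \emph{junction}. It consists of the four atoms $\ell+x_{j,k}$, where $(x_{j,k})_{k=1}^4=(0,a_j,b_j,c_j)$, and these carry the forces $\nu_kf_j$ with $\nu=(1,-1,-1,1)$. The forces satisfy a Kirchhoff condition and a moment condition,
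\begin{equation}\label{eq:kirchhoff}
\sum_k\nu_k=0,\qquad\sum_k\nu_kx_{j,k}=0
\end{equation}
As in \cite{HJLL17}, the first allows us to subtract an average from $v$. The second allows this average to be affine. On the box $B=\{x\in\IZ^d:|x|_\infty\leq r\}$, with $r=1+\max_{\sigma\in\mcS}|\sigma|_\infty$, we define
\begin{equation}
\langle v\rangle(\ell,x)=v(\ell)+Dv(\ell)x,\qquad [v](\ell,x)=v(\ell+x)-\langle v\rangle(\ell,x)
\end{equation}
and we write $[v](\ell)\in(\IR^m)^B$ for the collection of these deviations. Then
\begin{equation}
D_{a_j}D_{b_j}v(\ell)=\sum_k\nu_k[v](\ell,x_{j,k})
\end{equation}
The deviation vanishes at every $u_F$. We may thus replace the unknown strain $F$ in \eqref{eq:ghost} by $Du(\ell)$ and $v$ by $u$, and the resulting energy has the ghost force as its first variation at $u_F$. We subtract this energy and add a penalty.

\paragraph{The Method.}
Find $u_h\in U_h$ such that
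\begin{equation}\label{eq:fem}
E_h'(u_h)v=0\qquad\forall v\in U_h
\end{equation}
where, with a penalty weight $\beta:\IZ^d\to[0,\kappa]$,
\begin{align}\label{eq:Eh}
E_h(u)&=E_\chi(u)+\sum_\ell\sum_{j\in\mcJ}D_{c_j}\chi(\ell)\,N_j(u)(\ell)+\frac12\sum_\ell\beta(\ell)\,|[u](\ell)|^2\\
N_j(u)(\ell)&=\frac12\sum_{k=1}^4\nu_k\,f_j(Du(\ell))\cdot[u](\ell,x_{j,k})
\end{align}
For $\chi=1_A$ the Nitsche term involves only those junctions whose diagonal from $\ell$ to $\ell+c_j$ crosses the interface.

\paragraph{Strain Gradient Form.}
The analysis rests on the following representation.

\begin{lem}\label{lem:sg}
There is a smooth function $e:\IR^{m\times d}\times(\IR^m)^B\to\IR$ with
\begin{equation}\label{eq:flat}
e(F,0)=0,\qquad\partial_Re(F,0)=0\qquad\forall F
\end{equation}
such that, with $e_\ell(u)=e(Du(\ell),[u](\ell))$,
\begin{align}
E(u)&=\int W(\nabla u)\,dx+\sum_\ell e_\ell(u)+P(u)\label{eq:sgE}\\
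E_h(u)&=\int W(\nabla u)\,dx+\sum_\ell\chi(\ell)e_\ell(u)+\frac12\sum_\ell\beta(\ell)|[u](\ell)|^2+P(u)\label{eq:sgEh}
\end{align}
\end{lem}

\begin{proof}
Define
\begin{equation}
e_\ell(u)=\Phi_\ell(u)-\Phi^c_\ell(u)+\sum_{j\in\mcJ}D_{-c_j}N_j(u)(\ell)
\end{equation}
The last term has zero sum over $\ell$, which gives \eqref{eq:sgE}. Summation by parts against $\chi$ gives \eqref{eq:sgEh}.

The function $e_\ell$ is the translate of $e_0$, depends only on the values of $u$ in $\ell+B$, and does not change when a constant is added to $u$. With $e(F,R)=e_0(u_F+R)$ it therefore has the stated form. At $u_F$ we have $\Phi_\ell=\Phi^c_\ell=W(F)$ and $N_j=0$, so $e(F,0)=0$. Since $[u_F]=0$, we also have $N_j'(u_F)v=\frac12f_j(F)\cdot D_{a_j}D_{b_j}v$. Hence $e_\ell'(u_F)=0$ by \eqref{eq:key}, which is the second identity in \eqref{eq:flat}.
\end{proof}

Each component of $[\,\cdot\,]$ is a Laurent polynomial in the unit shifts $X_1,\dots,X_d$ that annihilates affine functions. It vanishes to second order at $(1,\dots,1)$ and thus lies in the ideal generated by the products $(X_i-1)(X_j-1)$. In other words, $[v]$ is a finite combination of shifted second differences. Moving one difference by summation by parts, we find for $v\in U_0$ and any $p:\IZ^d\to(\IR^m)^B$ that
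\begin{equation}\label{eq:bracket}
\|[v]\|\lesssim\|D^2v\|\lesssim\|Dv\|,\qquad\Big|\sum_\ell p(\ell)\cdot[v](\ell)\Big|\lesssim\|Dp\|\,\|Dv\|
\end{equation}

\subsection{Relation to the Geometric Reconstruction Formulation}\label{sec:grac}

In \cite{ELY06,OZ12,OZ14} one takes $\chi=1_A$ and looks for linear combinations $\widetilde D_\rho u(\ell)$ of bonds issuing from $\ell$ such that $\widetilde D_\rho u_F=F\rho$ and
\begin{equation}\label{eq:grac}
\sum_{\ell\in A}V\big((\widetilde D_\rho u(\ell))_{\rho\in\mcR}\big)+\int(1-\chi)W(\nabla u)\,dx
\end{equation}
satisfies \eqref{eq:patch}. Our derivation solves these equations. For $j=(\sigma,s)$ let $t_{\rho,j}=1_{\{\rho=\sigma\}}-\rho\cdot\mu_\sigma$, so that $f_j=\sum_{\rho\in\mcR}t_{\rho,j}V_\rho$. For $\ell\in A$ set
\begin{align}
\widetilde D_\rho u(\ell)=D_\rho u(\ell)+\frac12\sum_{j\in\mcJ}t_{\rho,j}\Big(&\big(1-\chi(\ell-c_j)\big)D_{-a_j}D_{-b_j}u(\ell)\nonumber\\
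&-\big(1-\chi(\ell+c_j)\big)D_{a_j}D_{b_j}u(\ell)\Big)
\end{align}
The correction vanishes for $u=u_F$ and away from the interface. A junction with $D_{c_j}\chi(\ell)\neq0$ has exactly one end of its diagonal in $A$, and $D_{a_j}D_{b_j}v(\ell-c_j)=D_{-a_j}D_{-b_j}v(\ell)$. The correction therefore contributes the negative of \eqref{eq:ghost} to the first variation at $u_F$, and \eqref{eq:grac} passes the patch test. Only the bonds $\pm a_j,\pm b_j,\pm c_j$ are added, and they belong to $\mcR$ if, for instance, $\mcR\cup\{0\}$ is a box. The remaining results of this paper concern \eqref{eq:Eh}.

\subsection{The Stabilization Term}\label{sec:stab}

\paragraph{Abstract Properties.}
Define the quadratic form $Q_F(R)=\partial_R^2e(F,0)(R,R)$ and let $\kappa_F=\max_{|R|=1}|Q_F(R)|$. The form $Q_F$ depends linearly on the Hessian of $V$ at $(F\rho)_{\rho\in\mcR}$, so $\kappa_F$ is bounded by a constant times the norm of this Hessian. We say that the weights are \emph{admissible at $F$ with length $L\in[1,\infty]$} if there is $\vartheta:\IZ^d\to\IR$ such that
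\begin{equation}\label{eq:adm}
|D_{e_i}\vartheta|\leq 2/L,\quad 1\leq i\leq d,\qquad\qquad\beta\geq\kappa_F\,|\chi-\cos^2\vartheta|
\end{equation}
In the following realizations $A$ is an arbitrary nonempty set and $\kappa\geq\kappa_F$. One value of $\kappa$ serves for all strains in a bounded set.

\paragraph{Face Penalty.}
Take $\chi=1_A$ and $\beta=\kappa(1-\chi)$. Then \eqref{eq:adm} holds with $\vartheta=0$ and $L=\infty$. For a piecewise linear $u$ we have $[u](\ell)=0$ whenever $\ell+B$ lies in one element. The penalty thus acts only at element faces. Its matrix does not involve $V$ and is assembled once.

\paragraph{Layer Penalty.}
Take $\chi=1_A$, let $\beta=\kappa$ where $0<\operatorname{dist}(\ell,A)<L$, and let $\beta=0$ elsewhere. Then \eqref{eq:adm} holds with $\vartheta=\frac\pi2\min(1,\operatorname{dist}(\ell,A)/L)$.

\paragraph{Blending.}
Take the same $\vartheta$, $\chi=\cos^2\vartheta$, and $\beta=0$.

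\section{Properties of the Finite Element Method}\label{sec:analysis}

\subsection{Patch Test and Consistency}

\begin{thm}[Patch Test]\label{thm:patch}
For all weights $\chi$ and $\beta$ the energy \eqref{eq:Eh} passes the patch test.
\end{thm}

\begin{proof}
At $u_F$ the Nitsche and penalty terms vanish, and site $\ell$ contributes $\chi\Phi_\ell+(1-\chi)\Phi^c_\ell=W(F)$. By \eqref{eq:sgEh}, \eqref{eq:flat}, and $[u_F]=0$, we have $E_h'(u_F)v=\int W'(F):\nabla v\,dx=0$.
\end{proof}

For a displacement $u$ let $\omega_s(\ell)=\max_{|x|_\infty\leq r'}|D^su(\ell+x)|$. Here $r'$ is fixed so large that $|[u](\ell)|+|[u](\ell+e_i)|\lesssim\omega_2(\ell)$ and $|D[u](\ell)|\lesssim\omega_3(\ell)$. Define
\begin{equation}\label{eq:eta}
\eta(u)=\big\|(|D\chi|+|D\beta|)\,\omega_2\big\|+\big\|(1-\chi+\beta)(\omega_3+\omega_2^2)\big\|
\end{equation}

\begin{lem}\label{lem:cons}
If $|Du|\leq M$, then, with a constant depending on $M$,
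\begin{equation}
|E_h'(u)v-E'(u)v|\lesssim\eta(u)\|Dv\|\qquad\forall v\in U_0
\end{equation}
\end{lem}

\begin{proof}
Let $g=\partial_Re(Du,[u])$. Lemma \ref{lem:sg} gives
\begin{equation}
E'(u)v-E_h'(u)v=\sum_\ell(1-\chi)\,\partial_Fe(Du,[u]):Dv+\sum_\ell p\cdot[v],\qquad p=(1-\chi)g-\beta[u]
\end{equation}
By \eqref{eq:flat} and Taylor's formula, on bounded sets we have
\begin{equation}
|\partial_Fe(F,R)|\lesssim|R|^2,\qquad|\partial_Re(F,R)|+|\partial_F\partial_Re(F,R)|\lesssim|R|
\end{equation}
The first sum is therefore bounded by a constant times $\|(1-\chi)\omega_2^2\|\,\|Dv\|$. Moreover $|g(\ell+e_i)|\lesssim\omega_2(\ell)$, and the mean value theorem gives $|Dg|\lesssim\omega_2^2+\omega_3$. The product rule
\begin{equation}
D_{e_i}(qg)(\ell)=q(\ell)D_{e_i}g(\ell)+D_{e_i}q(\ell)\,g(\ell+e_i)
\end{equation}
applied to both terms of $p$ shows that $\|Dp\|\lesssim\eta(u)$. The second sum is then bounded by \eqref{eq:bracket}.
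\end{proof}

\subsection{Coercivity and Continuity}

At a homogeneous strain $F$, with $P=0$, we write $H^a(v)=E''(u_F)(v,v)$, $H_h(v)=E_h''(u_F)(v,v)$, and $H^c(v)=\int W''(F)(\nabla v,\nabla v)\,dx$. By \eqref{eq:flat} the derivatives $\partial_F^2e$ and $\partial_F\partial_Re$ vanish at $R=0$, and therefore
\begin{equation}\label{eq:hess}
H^a(v)=H^c(v)+\sum_\ell Q_F([v]),\qquad
H_h(v)=H^c(v)+\sum_\ell\big(\chi\,Q_F([v])+\beta|[v]|^2\big)
\end{equation}
These forms extend continuously to $\ell^2$. The stability constant of the crystal is
\begin{equation}
\gamma_F=\inf_{v\in U_0\setminus\{0\}}H^a(v)/\|Dv\|^2
\end{equation}
We say that the weights have an \emph{atomistic core of radius $K$} if $\chi=1$, $\beta=0$, and $\vartheta=0$ for $|\ell|\leq K$.

\begin{thm}[Stability]\label{thm:stab}
If the weights are admissible at $F$ with length $L$, then
\begin{equation}\label{eq:stab-hom}
H_h(v)\geq(\gamma_F-CL^{-1/2})\|Dv\|^2\qquad\forall v\in U_0
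\end{equation}
where $C$ depends only on $d$, $m$, $\mcR$, and the Hessian of $V$ at $(F\rho)_{\rho\in\mcR}$. In particular, $H_h(v)\geq\gamma_F\|Dv\|^2$ for the face penalty.

Let $\bar u$ be a stable equilibrium with constant $\gamma$, and let $\epsilon_K=\sup_{|\ell|\geq K/2}|D\bar u(\ell)|$. If the weights are admissible at $F=0$ with length $L$ and have an atomistic core of sufficiently large radius $K$, then
\begin{equation}\label{eq:stab-def}
E_h''(\bar u)(v,v)\geq\big(\gamma-C(L^{-1/2}+\epsilon_K)\big)\|Dv\|^2\qquad\forall v\in U_0
\end{equation}
where $C$ depends only on $\bar u$ and the atomistic model.
\end{thm}

\begin{proof}
Weights that are admissible with length $\infty$ are admissible with every finite length, so we may assume that $L<\infty$. We normalize $\|Dv\|=1$.

\smallskip\noindent{\bf(\ref{eq:stab-hom}).}
We first show that the continuum model inherits the constant $\gamma_F$. For $\zeta\in C_c^\infty(\IR^d;\IR^m)$ let $v_t(\ell)=t^{d/2-1}\zeta(t\ell)$. As $t\to0$, Riemann sums give $H^a(v_t)\to\int W''(F)(\nabla\zeta,\nabla\zeta)\,dx$ and $\|Dv_t\|\to\|\nabla\zeta\|_{L^2}$. By density in $H^1(\IR^d)$ and \eqref{eq:norms},
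\begin{equation}\label{eq:cb}
H^c(z)\geq\gamma_F\|Dz\|^2\qquad\forall z\in\ell^2
\end{equation}

Let $\phi=\cos\vartheta$ and $\psi=\sin\vartheta$. From \eqref{eq:adm} and \eqref{eq:hess},
\begin{equation}\label{eq:step1}
H_h(v)\geq H^c(v)+\sum_\ell\phi^2Q_F([v])
\end{equation}
We split $v=w+z$, where the Fourier transform of $w$ is the restriction of that of $v$ to the frequencies $k\in[-\pi,\pi]^d$ with $|k|\leq L^{-1/2}$. The symbol of $D$ has size comparable to $|k|$, and that of $[\,\cdot\,]$ is $O(|k|^2)$. Parseval's identity gives
\begin{equation}\label{eq:split}
\|Dw\|^2+\|Dz\|^2=1,\qquad\|[w]\|\lesssim L^{-1/2},\qquad\|z\|\lesssim L^{1/2}
\end{equation}
Since $H^c$ is invariant under lattice translations, $H^c(v)=H^c(w)+H^c(z)$. Replacing $[v]$ by $[z]$ in \eqref{eq:step1} costs $O(\|[w]\|)$, and hence
\begin{equation}\label{eq:step2}
H_h(v)\geq H^c(w)+H^c(z)+\sum_\ell\phi^2Q_F([z])-CL^{-1/2}
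\end{equation}

We next localize $z$, in the manner of the IMS formula for Schr\"odinger operators. Let $\mcG z(\ell)=\sum_xG_xz(\ell+x)$ be a finite convolution that annihilates constants, so that $\|\mcG z\|\lesssim\|Dz\|\leq1$. Since $|\phi(\ell+x)-\phi(\ell)|\lesssim|x|/L$,
\begin{equation}\label{eq:comm}
\|\mcG(\phi z)-\phi\,\mcG z\|\lesssim L^{-1}\|z\|\lesssim L^{-1/2}
\end{equation}
and the same holds for $\psi$. For a fixed quadratic form $q$ it follows that
\begin{equation}
\sum_\ell q(\mcG(\phi z))=\sum_\ell\phi^2q(\mcG z)+O(L^{-1/2})
\end{equation}
and likewise for $\psi$. Each of $H^c(z)$, $\sum_\ell Q_F([z])$, and $\|Dz\|^2$ is of the form $\sum_\ell q(\mcG z)$. Using $\phi^2+\psi^2=1$ and \eqref{eq:hess} we conclude that
\begin{align}
H^c(z)+\sum_\ell\phi^2Q_F([z])&=H^a(\phi z)+H^c(\psi z)+O(L^{-1/2})\\
\|Dz\|^2&=\|D(\phi z)\|^2+\|D(\psi z)\|^2+O(L^{-1/2})\label{eq:ims-norm}
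\end{align}
Inserting the first identity into \eqref{eq:step2} gives
\begin{equation}\label{eq:step3}
H_h(v)\geq H^c(w)+H^a(\phi z)+H^c(\psi z)-CL^{-1/2}
\end{equation}
We bound the three forms from below using \eqref{eq:cb} and the definition of $\gamma_F$. Then \eqref{eq:split} and \eqref{eq:ims-norm} yield \eqref{eq:stab-hom}.

\smallskip\noindent{\bf(\ref{eq:stab-def}).}
Now $F=0$. We write $E''(\bar u)(v,v)=H^a(v)+Y(v)$, where
\begin{equation}
Y(v)=\sum_\ell y_\ell(D_\mcR v(\ell),D_\mcR v(\ell)),\qquad y_\ell=V_\ell''(D_\mcR\bar u(\ell))-V''(0)
\end{equation}
Since $D\bar u\in\ell^2$, the sequence $|y_\ell|$ is square summable. Translating a test function to infinity in \eqref{eq:stable} therefore shows that $\gamma_0\geq\gamma$, and \eqref{eq:cb} holds with the constant $\gamma$.

Where $\chi(\ell)\neq1$ we have $|\ell|>K$, and there
\begin{equation}
e_\ell''(\bar u)(v,v)=Q_0([v])+O(\epsilon_K)\big(|Dv|^2+|[v]|^2\big)
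\end{equation}
Subtracting \eqref{eq:sgE} from \eqref{eq:sgEh} and using \eqref{eq:hess}, we obtain
\begin{equation}\label{eq:step4}
E_h''(\bar u)(v,v)=H_h(v)+Y(v)+O(\epsilon_K)
\end{equation}

It remains to compare $Y(v)$ with $Y(\phi z)$. The Cauchy--Schwarz inequality in frequency space gives $\sup|Dw|\lesssim L^{-d/4}\leq L^{-1/2}$. Since $|y_\ell|$ is square summable, it follows that $|Y(v)-Y(z)|\lesssim L^{-1/2}$. The summands of $Y(z)$ and $Y(\phi z)$ agree for $|\ell|\leq K-\max_{\rho\in\mcR}|\rho|$. For the other sites $|y_\ell|\lesssim\epsilon_K$ when $K$ is large, and $\|D(\phi z)\|\lesssim1$ by \eqref{eq:comm}. Thus $|Y(z)-Y(\phi z)|\lesssim\epsilon_K$. Together with \eqref{eq:step3} and \eqref{eq:step4} this gives
\begin{equation}
E_h''(\bar u)(v,v)\geq H^c(w)+E''(\bar u)(\phi z,\phi z)+H^c(\psi z)-C(L^{-1/2}+\epsilon_K)
\end{equation}
By density \eqref{eq:stable} applies to $\phi z$, and we conclude as before.
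\end{proof}

\begin{rem}
If $v$ is supported well inside an atomistic core, then $H_h(v)=H^a(v)$. For the face penalty, the stability constant of $H_h$ on $U_0$ is thus at least $\gamma_F$ and tends to $\gamma_F$ as the core grows.
\end{rem}

Every summand of $E_h$ is a smooth function of finitely many differences, multiplied by a bounded weight. For $|Du|,|D\tilde u|\leq M$ we therefore have
\begin{align}
|E_h''(u)(v,w)|&\lesssim\|Dv\|\,\|Dw\|\label{eq:cont}\\
|(E_h''(u)-E_h''(\tilde u))(v,v)|&\lesssim\|D(u-\tilde u)\|\,\|Dv\|^2\label{eq:lip}
\end{align}
where we used that the $\ell^2$ norm dominates the maximum norm.

\subsection{Interpolation Error Estimate}\label{sec:interp}

The triangulation $2^n\mcT$ is cut out by a subfamily of the hyperplanes that define $\mcT$, so its hat functions are piecewise linear on $\mcT$. Let $R_n=2^{3n/4}K$, and let $J$ be the least integer with $R_J\geq K^{1+2/d}$. We define the \emph{graded space} $U_h$ as the span of the hat functions of $2^n\mcT$ with nodes in $\{|x|\leq2R_n\}$, for $0\leq n\leq J$.

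\begin{lem}\label{lem:interp}
The graded space has dimension $N\lesssim K^d$. If $\bar u$ satisfies \eqref{eq:decay}, then
\begin{equation}
\inf_{v\in U_h}\|D(\bar u-v)\|\lesssim K^{-d/2-1}
\end{equation}
\end{lem}

\begin{proof}
We have $2^J\lesssim K^{8/(3d)}\leq R_J$. Since $2^n/R_n$ increases with $n$, this gives $2^n\lesssim R_n$ for $n\leq J$. Hence $N\lesssim\sum_n(R_n/2^n)^d\lesssim K^d$.

Let $\zeta$ be a smooth function that equals one for $|x|\leq1$ and zero for $|x|\geq2$. Put $\zeta_n(\ell)=\zeta(\ell/R_n)$ and $w_n=(\zeta_n-\zeta_{n-1})\bar u$. Then $w_n$ is supported in $\{R_{n-1}\leq|\ell|\leq2R_n\}$, and \eqref{eq:decay} gives $|D^2w_n|\lesssim R_n^{-d-1}$.

Let $I_n$ be nodal interpolation on $2^n\mcT$. On an element of this mesh, $w_n$ is an affine function plus a remainder of size $O(4^nR_n^{-d-1})$ with gradient $O(2^nR_n^{-d-1})$. Thus $|D(w_n-I_nw_n)|\lesssim2^nR_n^{-d-1}$, and this difference is supported on $O(R_n^d)$ sites. The function $v=\zeta_0\bar u+\sum_{n=1}^JI_nw_n$ belongs to $U_h$, and
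\begin{equation}
\|D(\bar u-v)\|\lesssim\|D((1-\zeta_J)\bar u)\|+\sum_{n=1}^J2^nR_n^{-d/2-1}
\lesssim R_J^{-d/2}+K^{-d/2-1}\sum_{n\geq1}2^{-n/2}
\end{equation}
Finally, $R_J^{-d/2}\leq K^{-d/2-1}$ by the choice of $J$.
\end{proof}

\subsection{Error Estimates}

\begin{thm}[Error Estimate]\label{thm:error}
Let $\bar u$ be a stable equilibrium. There are positive constants $K_0$, $L_0$, $\xi_0$, and $r_0$, depending only on $\bar u$, the atomistic model, and $\kappa$, with the following property. Suppose that the weights are admissible at $F=0$ with length $L\geq L_0$, that they have an atomistic core of radius $K\geq K_0$, and that
\begin{equation}
\xi:=\eta(\bar u)+\inf_{v\in U_h}\|D(\bar u-v)\|\leq\xi_0
\end{equation}
Then \eqref{eq:fem} has exactly one solution with $\|D(\bar u-u_h)\|\leq r_0$. It is a strict local minimizer of $E_h$ in $U_h$, and
\begin{equation}\label{eq:error}
\|D(\bar u-u_h)\|\lesssim\eta(\bar u)+\inf_{v\in U_h}\|D(\bar u-v)\|
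\end{equation}
\end{thm}

\begin{proof}
We use the standard passage from stability and consistency to convergence, see \cite{LO13}. Since $\epsilon_K\to0$, we can choose $K_0$ and $L_0$ so that the constant in \eqref{eq:stab-def} is at least $3\gamma/4$. By \eqref{eq:lip} there is $r_0\in(0,1]$ such that
\begin{equation}\label{eq:convex}
E_h''(u)(v,v)\geq\tfrac\gamma2\|Dv\|^2\qquad\text{whenever }\|D(u-\bar u)\|\leq r_0
\end{equation}
Let $\pi_h\bar u\in U_h$ be the best approximation of $\bar u$ in the seminorm $\|D\cdot\|$, and take $\xi_0<r_0$. Using $E'(\bar u)=0$, Lemma \ref{lem:cons}, and \eqref{eq:cont}, we get
\begin{equation}
|E_h'(\pi_h\bar u)v|\leq C_1\xi\|Dv\|\qquad\forall v\in U_h
\end{equation}
Let $u_h$ minimize $E_h$ over the compact convex set $\{u\in U_h:\|D(u-\bar u)\|\leq r_0\}$, which contains $\pi_h\bar u$. With $t=\|D(u_h-\pi_h\bar u)\|$, Taylor's formula and \eqref{eq:convex} give
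\begin{equation}
0\geq E_h(u_h)-E_h(\pi_h\bar u)\geq-C_1\xi t+\tfrac\gamma4t^2
\end{equation}
Thus $t\leq4C_1\xi/\gamma$, which proves \eqref{eq:error}. For small $\xi_0$ the minimizer is an interior point and hence solves \eqref{eq:fem}. Uniqueness and strict minimality follow from \eqref{eq:convex}.
\end{proof}

\begin{cor}\label{cor:rate}
Let $\bar u$ be a stable equilibrium satisfying \eqref{eq:decay}, and let $A$ be any set with $\{|\ell|\leq K\}\subset A\subset\{|\ell|\leq2K\}$. Use the graded space and any of the three realizations of Section \ref{sec:stab}, with $\kappa\geq\kappa_0$ and $L\geq L_0$. Then, for all large $K$,
\begin{equation}
\|D(\bar u-u_h)\|\lesssim K^{-d/2-1}\lesssim N^{-1/2-1/d}
\end{equation}
\end{cor}

\begin{proof}
The weights in \eqref{eq:eta} are bounded and vanish for $|\ell|\leq K-1$. By \eqref{eq:decay}, $\eta(\bar u)\lesssim K^{-d/2-1}$. The claim follows from Theorem \ref{thm:error} and Lemma \ref{lem:interp}.
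\end{proof}

\begin{rem}
The rate is that of piecewise linear approximation, and it agrees with the rate of the blended ghost force correction \cite{OZ16}, which passes the patch test only at one strain. The coupling error itself is smaller. If $D\chi$ and $D\beta$ are supported on $O(K^{d-1})$ sites, then \eqref{eq:eta} gives $\eta(\bar u)\lesssim K^{-d/2-3/2}$. For blending with $L=K$ it gives $\eta(\bar u)\lesssim K^{-d/2-2}$, which is the order of the Cauchy--Born modeling error.
\end{rem}

\section{Examples}\label{sec:examples}

\paragraph{Second Neighbor Chain.}
The derivation in Section \ref{sec:method} also applies for $d=1$. Let $V(g)=\frac12\sum_{\rho=\pm1,\pm2}\varphi(g_\rho)$ with $\varphi$ even, and let $A=\{\ell\leq0\}$. Only the bonds $\sigma=\pm2$ generate junctions, with $f_{\pm2}=\pm\frac12\varphi'(2F)$. Formula \eqref{eq:ghost} becomes
\begin{equation}
E_\chi'(u_F)v=\tfrac12\varphi'(2F)\big(v(-1)-v(0)-v(1)+v(2)\big)
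\end{equation}
which is the familiar ghost force of the quasicontinuum method \cite{LO13}. The first variation of the Nitsche term at $u_F$ is
\begin{equation}
-\tfrac12\varphi'(2F)\sum_{\ell=0}^1\big(v(\ell-1)-2v(\ell)+v(\ell+1)\big)
\end{equation}
and the two cancel for every $F$.

\paragraph{Triangular Lattice.}
Let $d=2$ and $\mcR=\pm\{e_1,e_2,e_1+e_2\}$, with an arbitrary many-body potential. This is the setting of \cite{OZ12}. Direct integration gives
\begin{equation}
\mu_{e_1}=\tfrac16(2,-1),\qquad\mu_{e_2}=\tfrac16(-1,2),\qquad\mu_{e_1+e_2}=\tfrac16(1,1)
\end{equation}
Only the bonds $\pm(e_1+e_2)$ generate junctions, and
\begin{equation}
f_{\pm(e_1+e_2)}=\pm\tfrac13\big(V_{e_1+e_2}-V_{e_1}-V_{e_2}\big)
\end{equation}
The Nitsche term is thus a sum over the lattice squares whose diagonal crosses the interface. Corners of the interface need no separate treatment. For longer ranges and in three dimensions only the list $\mcJ$ changes. It has $\sum_{\sigma\in\mcS}(|\sigma|_1-1)$ entries and does not depend on the interface.

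\end{document}
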